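# The sparse two-star model across its range: sharp asymptotics and a second condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

We count the graphs with $N$ vertices, $L=cN/2$ links and exactly $S$ two-stars, up to a factor $1+o(1)$. The result holds for all $S$ away from the two ends of the feasible range, from order $N$ to order $N^2$. Let $X=S-Nc^2/2$ and $\ell=(\tfrac23c^2N\log N)^{1/3}$. A hub appears discontinuously at $X=\tfrac34\ell^2$. For $X$ proportional to $N$, its degree has a discrete Gaussian law of bounded variance, and the partition function contains a theta function. From $X=\tfrac98\ell^4$ onwards a second hub appears and disappears repeatedly as $S$ grows, because the star count of a single hub is restricted to triangular numbers. When $S\sim\zeta N^2/2$ there are at most $\lfloor\zeta\rfloor+2$ hubs.

## 1. Introduction

Exponential random graph models [1, 2] describe networks through a few prescribed statistics. The two-star model, which prescribes the numbers of links and of paths of length two, is the standard test case for their degeneracy. Park and Newman [3] solved it for dense graphs.

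Annibale and Courtney [4] treated finite mean degree by path integrals, and obtained the free energy for degree variances below the Poisson value. Above that value they imposed both constraints exactly and used an analogy with independent variables [5]. They predicted one vertex of degree of order $\sqrt N$, and the leading term in the logarithm of the partition function. Later work added degree correlations [6] and simplified the derivation of the liquid phase [7].

The rigorous results closest to this problem have logarithmic accuracy. Large deviations of the degree distribution at speed $N$ are treated in [8, 9]. Akhmejanova and Šileikis [10] found the leading term of $\log\mathbb P(S\ge(1+\varepsilon)\mathbb ES)$ in the binomial random graph; see also [11, 12]. Point probabilities have recently been studied for triangles [13]. For independent variables with stretched exponential tails, the discontinuous birth of a condensate is known from [14, 15]. Related models with two constraints are studied in [5, 16, 17].

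Here we determine the constrained partition function itself, and not only its logarithm. This proves the prediction of [4], supplies all the missing factors, and extends it to star counts of order $N^2$. It also reveals an effect that leading-order estimates cannot detect. A hub of degree $D$ carries $\binom D2$ stars, and consecutive values of this number differ by $D$. Once this gap is large, the remainder left by the hub can itself condense. We are not aware of an earlier description of this effect.

Section 2 sets up the model, and Section 3 states and derives the asymptotic formula. Section 4 extracts the condensation transitions, and Section 5 concludes. Two estimates for multinomial variables are proved in the appendices.

## 2. The model

### 2.1 The constrained ensemble

A simple labelled graph with degrees $k_i$ has $S=\sum_i\binom{k_i}2$ two-stars. Let $W(N,L,S)$ be the number of graphs with the given parameters, and put
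$$P(S)=W(N,L,S)\Big/\binom{\binom N2}{L},\qquad c=\frac{2L}N,\qquad X=S-\frac{Nc^2}2 .$$
Throughout, $c$ stays in a compact subset of $(0,\infty)$. In the notation of [4], $2X=N(\langle k^2\rangle-\langle k\rangle^2-\langle k\rangle)$.

The ordered degrees are $k_{(1)}\ge k_{(2)}\ge\dots$, and a *hub* is a vertex of degree above $\log N$. "Whp" means with probability tending to one, conditionally on the prescribed star count. Estimates are uniform in the stated ranges, so in proofs we may pass to subsequences along which parameters converge. The letter $C$ denotes large constants.

### 2.2 The range of the number of stars

Write $\{\cdot\}$ for the fractional part. Nearly regular graphs minimise $S$. Filling one star after another maximises it to leading order [18]. The extreme values are $s_{\min}N+O(1)$ and $(\zeta_{\max}+o(1))N^2/2$, where
$$s_{\min}=\tfrac12\big[c(c-1)+\{c\}(1-\{c\})\big],\qquad \zeta_{\max}=\lfloor c/2\rfloor+\{c/2\}^2 .$$

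### 2.3 Marked graphs

We shall remove hubs one at a time, so we need a class of models closed under vertex removal. A *marked graph* is a uniform graph with $n$ vertices and $m$ links, together with bounded integer marks $a_i\ge0$. A mark counts removed neighbours.

Put $M=2m$ and $\lambda=M/n$, with $\lambda$ in a compact subset of $(0,\infty)$. Let $\bar a$ be the mean mark, and $\sigma_2,\sigma_3$ the second and third central moments of the marks. Define
$$T=\sum_i\Big[\tbinom{k_i}2+a_ik_i\Big],\qquad \mu=n\lambda\Big(\frac\lambda2+\bar a\Big),\qquad \mathcal P(r)=\mathbb P(T=\mu+r),$$
where $\mu+r$ is always an integer. With zero marks and $(n,m)=(N,L)$, we have $P(S)=\mathcal P(X)$.

Since $\sum_i k_i=M$, we have $T-\mu=\sum_iY_i(k_i)$, with
$$Y_i(k)=\tfrac12\big[k(k-1)-2\lambda k+\lambda^2\big]+(a_i-\bar a)(k-\lambda).$$
If $k$ is Poisson with mean $\lambda$, then $\mathbb EY_i=0$. Averaged over $i$, the covariance of $Y_i$ with $k$ vanishes, and the second and third moments of $Y_i$ are
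$$v=\tfrac12\lambda^2+\lambda\sigma_2,\qquad \kappa=\tfrac12\lambda^2+\lambda^3+3\lambda^2\sigma_2+\lambda\sigma_3 .$$

A given vertex has degree $d$ with probability
$$p(d)=\binom{n-1}d\binom{\binom{n-1}2}{m-d}\Big/\binom{\binom n2}m .$$
Direct expansion gives
$$p(d)/p(d+1)\asymp d+1\qquad\text{for }d\le(1-\varepsilon)\min(n,m),\tag{1}$$
$$p(d)\sim \frac{e^{-\lambda}\lambda^d}{d!}\,e^{-(2+\lambda)d^2/(2M)}\qquad\text{for }d=O(\sqrt n).\tag{2}$$

Now condition on vertex $i$ having neighbourhood $B$, with $|B|=D$, and remove it. What remains is a marked graph with $n-1$ vertices, $m-D$ links and marks $a_l+1_{l\in B}$. Denote its value of $\mu$ by $\mu'$. The constraint $T=\mu+r$ requires it to have the deviation
$$r_{i,B}=r+\mu-\mu'-\tbinom D2-a_iD-\sum_{l\in B}a_l=r-\tfrac12D^2+O(D+1).\tag{3}$$
In the original model this depends only on $D$, and equals
$$R_D=S-\binom D2-\frac{2L(L-D)}{N-1}=X-\tfrac12\big(D-c-\tfrac12\big)^2+O(1).\tag{4}$$

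### 2.4 Relation to balls in boxes

Let $Q$ be the law of the occupation numbers $\mathbf k$ of $M$ balls thrown independently into $n$ boxes. Pairing consecutive balls produces a multigraph. It is simple with probability $(1+o(1))e^{-\lambda/2-\lambda^2/4}$, and it is then a uniform graph. Given $\mathbf k$, it follows the configuration model, and is simple with some probability $\pi(\mathbf k)$. Hence the degree sequence of the uniform graph has law
$$\mathbb P(\mathbf k)=(1+o(1))\,e^{\lambda/2+\lambda^2/4}\,\pi(\mathbf k)\,Q(\mathbf k)\le C\,Q(\mathbf k).\tag{5}$$

Janson [19, Theorem 1.4] proved that, as $M\to\infty$,
$$\pi(\mathbf k)=\exp\Big(-\tfrac12\sum_i\lambda_{ii}-\sum_{i<j}\big[\lambda_{ij}-\log(1+\lambda_{ij})\big]\Big)+o(1),$$
where $\lambda_{ij}=\sqrt{k_i(k_i-1)k_j(k_j-1)}/M$. So $\pi$ is bounded away from zero when $\sum_i k_i^2=O(n)$. If also $k_{(2)}=o(\sqrt n)$, then
$$\pi(\mathbf k)\sim\exp\Big(-\frac\nu2-\frac{\nu^2-\nu_1^2}4\Big),\qquad \nu=\frac{\sum_i k_i(k_i-1)}M,\quad \nu_1=\frac{k_{(1)}^2}M.\tag{6}$$

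## 3. Asymptotically exact solution

### 3.1 The formula

For $k$ Poisson with mean $\lambda$ and $t\le0$, let
$$\psi(t,u)=\frac1n\sum_i\log\mathbb E\,e^{tY_i(k)+u(k-\lambda)}.$$
The *liquid weight* of a deviation $r\le0$ is
$$b(r)=\Big(\frac{\lambda}{2\pi n\det\psi''}\Big)^{1/2}e^{n\psi-tr},\qquad\text{evaluated where }\nabla\psi=(r/n,0).$$
The *bulk weight* is
$$g(r)=\frac1{\sqrt{2\pi vn}}\exp\Big(-\frac{r^2}{2vn}+\frac{\kappa r^3}{6v^3n^2}\Big)\quad\text{for }|r|\le n^{0.7},$$
and $g(r)=0$ otherwise.

Put $F(r)=b(r)$ for $r<0$, and
$$F(r)=g(r)+\sum_{i=1}^n\ \sum_{d>n^{0.3}}p(d)\,g\big(r-Y_i(d)\big)\qquad\text{for }r\ge0.\tag{7}$$
Finally, put
$$F^+(r)=\sum_{i,B}\frac{p(|B|)}{\binom{n-1}{|B|}}\,F_{i,B}(r_{i,B}).\tag{8}$$
Here $F_{i,B}$ is the function $F$ of the marked graph left after removing $i$. The sum runs over pairs with $-n^{0.8}\le r_{i,B}\le K_0\sqrt r+n^{0.8}$, where $K_0$ is any sufficiently large constant. In the original model, (8) is simply $N\sum_Dp(D)F_D(R_D)$.

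**Theorem 1.** *Fix $\varepsilon,K>0$.*

*(a) If $S\ge(s_{\min}+\varepsilon)N$ and $X\le0$, then whp there is no hub, and*
$$P(S)\sim b(X)\exp\Big(\frac{c-\nu}2+\frac{c^2-\nu^2}4\Big),\qquad \nu=S/L .$$

*(b) For a marked graph with $-n^{0.9}\le r\le Kn$, we have $\mathcal P(r)\sim F(r)$, and whp $k_{(2)}=o(\log n)$.*

*(c) For a marked graph with $n\le r\le(1-\varepsilon)\min(n,m)^2/2$, we have $\mathcal P(r)\sim F^+(r)$, and whp $k_{(3)}=o(\log n)$.*

*(d) Suppose that $c$ converges and $2X/N^2\to\zeta\in[1,\zeta_{\max})$. Put $j=\lfloor\zeta\rfloor$. Whp, $j$ vertices have degree $(1-o(1))N$ and there are at most two other hubs. For small fixed $\delta>0$,*
$$P(S)\sim\binom Nj\sum_H\rho(H)\,F^*_H(R_H),\qquad \rho(H)=\binom{\binom{N-j}2}{L-e(H)}\Big/\binom{\binom N2}L .\tag{9}$$

In (9), $H$ is a graph on the $N$ vertices with $e(H)$ links, each of which meets the roots $1,\dots,j$. The subscript $H$ refers to the marked graph on the non-roots, with $L-e(H)$ links and marks equal to the degrees in $H$. Its deviation is $R_H=S-S(H)-\mu_H$. The sum runs over $H$ with all root degrees at least $(1-\delta)N$ and $R_H\ge-N^{0.8}$. The function $F^*$ is $F$ for $r<n$ and $F^+$ for $r\ge n$.

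Together the four parts cover $(s_{\min}+\varepsilon)N\le S\le(\zeta_{\max}-\varepsilon)N^2/2$.

### 3.2 Two estimates for balls in boxes

Write $Q(r;E)=Q(\{T=\mu+r\}\cap E)$ and $Q(r)=Q(T=\mu+r)$.

**Lemma 1.**

*(a) Suppose that $|r|\le2n^{0.7}$, $n^{1/4}\le h\le n$ and $rh\le\frac12vn\log h$. Then $Q(r;k_{(1)}\le h)\sim g(r)$, with the cutoff in $g$ ignored.*

*(b) Suppose that $r\le0$, and either $r=o(n)$, or the marks vanish and $(\mu+r)/n\ge s_{\min}+\varepsilon$. Then $Q(r)\sim b(r)$.*

*Conditionally on either event, whp $k_{(1)}=o(\log n)$. If $r=o(n)$, then also whp $\nu=\lambda+o(1)$.*

The competition between the bulk and a hub is governed by
$$\ell=\big(\tfrac43vn\log n\big)^{1/3},\qquad A(r)=\sqrt{r/2}\,\log(1+r),\qquad J(x)=\min_{y\ge0}\big[y+2(x-y^2/2)^2\big].$$
The bracket exceeds its value at $y=0$ by $2y^2\big[\frac1{2y}+\frac{y^2}4-x\big]$. So for $x<3/4$ the only minimiser is $0$, and $J(x)=2x^2$. For $x=3/4$ the minimisers are $0$ and $1$. For $x>3/4$ the only minimiser is the root $y(x)>1$ of
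$$x=\frac{y^2}2+\frac1{4y}.$$
The function $J$ is continuous, strictly monotone on each side of $0$, and unbounded in both directions.

Suppose that $r/\ell^2\to x$. If $x$ is finite, put $I(r)=J(x)\,\ell\log n/3$, and call $y\ell$ an *optimal size* when $y$ is a minimiser. If $x=\infty$, put $I(r)=A(r)$, with optimal size $\sqrt{2r}$.

**Lemma 2.** *The following bounds hold under $Q$, and by (5) also for graphs. In (a) and (b), assume $\ell^2/10\le r=O(n^2)$ and $r/\ell^2\to x$.*

*(a) The event $T\ge\mu+r$ has probability at most $e^{-I(r)+o(A(r))}$.*

*(b) For every $\eta>0$ there is $\eta'>0$ such that this bound improves to $e^{-I(r)-\eta'A(r)}$ under either of two extra conditions: $k_{(2)}>\eta\sqrt r$, or $k_{(1)}$ is farther than $\eta\sqrt r$ from every optimal size.*

*(c) For $s\ge0$, the event $T\le\mu-s$ has probability at most $C\sqrt n\,e^{-s^2/(Cn)}$.*

*(d) For fixed $w>0$, the degrees above $n/\log n$ sum to at least $wn$ with probability at most $e^{-(w-o(1))n\log n}$.*

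In the range of (a), $I(r)\ge A(r)/C$.

### 3.3 At most one hub: parts (a) and (b)

Part (a), and part (b) for $r<0$, follow at once from Lemma 1(b), (5) and (6). Now let $0\le r\le Kn$. We work under $Q$ until the last step. Consider the disjoint events

- $E_0=\{k_{(1)}\le n^{0.3}\}$, included only if $r\le n^{0.7}$;
- $E_{i,d}=\{k_i=d,\ \text{all other }k_l\le n^{0.3}\}$, for $d>n^{0.3}$ and $|r-Y_i(d)|\le n^{0.7}$.

**Step 1: their probabilities.** Let $q(d)=Q(k_i=d)$. For $d=O(\sqrt n)$ we have $q(d)\sim e^{-\lambda}\lambda^de^{-d^2/(2M)}/d!$ and $q(d)/q(d+1)\asymp d+1$.

Given $k_i=d$, the other boxes form a system of the same kind. Its value of $\mu$ is $\mu-(\lambda+\bar a)d+O(1)$, so its required deviation is $r'=r-Y_i(d)+O(1)$. Its parameters $v,\kappa$ differ from the original ones by $O(n^{-1/2})$. For $|r'|\le2n^{0.7}$ this changes the exponent of $g$ by $O(n^{-0.1})$. Lemma 1(a) therefore gives
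$$Q(r;E_0)\sim g(r),\qquad Q(r;E_{i,d})\sim q(d)\,g(r-Y_i(d)).\tag{10}$$
Steps 2–5 show that whp one of these events occurs.

**Step 2: small deviations.** We claim that
$$Q(r)\sim g(r)\qquad\text{for }|r|\le\ell^2/10.\tag{11}$$
Lemma 1(a) applies with $h=\ell$, since $\ell^3/10=\frac2{15}vn\log n$ and $\frac2{15}<\frac16$. Moreover,
$$Q(k_{(1)}>\ell)\le n(e\lambda/\ell)^\ell=e^{-(1-o(1))\ell\log n/3},\qquad g(r)\ge e^{-(1/50+o(1))\ell\log n/3}.$$
This proves (11), so $E_0$ occurs whp. From now on let $r>\ell^2/10$ and $r/\ell^2\to x$.

**Step 3: locating the maximum.** In (10), take $E_0$ if $0$ is an optimal size. Otherwise take $d$ nearest to the optimal size when $x<\infty$, and $d$ minimising $|r-Y_1(d)|$ when $x=\infty$. This gives $Q(r)\ge e^{-I(r)-o(A(r))}$. By Lemma 2(b), whp $k_{(2)}=o(\sqrt r)$, and $k_{(1)}$ is within $o(\sqrt r)$ of an optimal size.

**Step 4: finite $x$.** Put $h=\ell/(10x+10)$. By Step 3, whp either $k_{(1)}\le h$, or one box holds $d\in(h,C\ell]$ balls and all the others hold at most $h$.

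In each case Lemma 1(a) applies with this $h$. It gives the same asymptotic probability as (10) gives for the smaller event $E_0$ or $E_{i,d}$. So one of the smaller events occurs whp.

**Step 5: infinite $x$.** By Step 3 it suffices to consider the events $k_i=d$ with $d=(1+o(1))\sqrt{2r}$. For these, $r'=o(r)$.

Let $d_*$ be the least integer with $Y_i(d_*)\ge r$. Its remainder is $O(\sqrt n)$, so (10) gives $Q(r)\ge q(d_*)/(C\sqrt n)$. Also,
$$q(d)/q(d_*)\le\exp\big[C(1+r'_+/\sqrt r)\log n\big].\tag{12}$$
We distinguish three cases, with $\ell$ computed for the remaining boxes.

- If $r'>\ell^2/10$, the exponent in (12) is $o(A(r'))$, because $r'=o(r)$. By Lemma 2(a), the remaining boxes achieve $r'$ with probability at most $e^{-A(r')/C}$.
- If $r'<-\ell^2/10$, the right side of (12) is $n^{O(1)}$. By Lemma 2(c), the remaining boxes achieve $r'$ with probability at most $e^{-\ell\log n/C}$.
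- Otherwise, (11) and (10) give $Q(r;k_i=d)\sim Q(r;E_{i,d})$.

There are $O(n^2)$ pairs $(i,d)$, so the first two cases contribute $o(Q(r))$ in total.

**Step 6: back to graphs.** On $T=\mu+r$ we have $\sum_i k_i^2=O(n)$, so $\pi$ is bounded away from zero. Statements that hold whp under $Q$ therefore hold whp for graphs.

By Lemma 1, whp $\nu=\lambda+o(1)$ on $E_0$, and $\nu=\lambda+d^2/M+o(1)$ on $E_{i,d}$. By (5) and (6), passing to graphs multiplies the two probabilities in (10) by $1+o(1)$ and $(1+o(1))e^{-(1+\lambda)d^2/(2M)}$, respectively. By (2), the second factor turns $q(d)$ into $p(d)$. Summing gives (7), and Lemma 1 bounds the non-hub degrees. ∎

We record a consequence of Step 3, Lemmas 1 and 2(a), and (11). For $r\le Kn$ and $r/\ell^2\to x\in(-\infty,\infty]$,
$$-\log\mathcal P(r)=\begin{cases}(J(x)+o(1))\,\ell\log n/3,&x<\infty,\\ (1+o(1))A(r),&x=\infty.\end{cases}\tag{13}$$
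In particular, for $0\le r\le Kn$,
$$\mathcal P(r)\ge\exp\big[-(1+o(1))A(r)-O(\ell\log n)\big].\tag{14}$$

### 3.4 At most two hubs: part (c)

By (3), there are a constant $C_0$ and an integer $D_*=\sqrt{2r}-O(1)$ such that $0\le r_{i,B}\le C_0\sqrt r$ whenever $|B|=D_*$. Removing a vertex of degree $(1+o(1))\sqrt{2r}$ keeps the mean degree in a compact subset of $(0,\infty)$. So (14) applies to the remainder, and with (1) it gives
$$\mathcal P(r)\ge p(D_*)\exp\big[-(1+o(1))A(C_0\sqrt r)-O(\ell\log n)\big]=e^{-(1+o(1))A(r)}.\tag{15}$$
Thus (14) extends to the range of part (c).

By Lemma 2(b), whp exactly one vertex has degree in a window $(1\pm\eta_n)\sqrt{2r}$, where $\eta_n\to0$ slowly. The number of such vertices is always bounded, because $T=O(r)$. Hence
$$\mathcal P(r)\sim\sum_{i,B}\frac{p(|B|)}{\binom{n-1}{|B|}}\,\mathcal P_{i,B}(r_{i,B}),\tag{16}$$
summed over $|B|$ in the window. Write $R=r_{i,B}$, so that $R=o(r)$. From (1) and (3),
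$$p(|B|)/p(D_*)\le\exp\big[C(1+R_+/\sqrt r)\log n\big].\tag{17}$$
Take $K_0\ge2C_0$. We discard two ranges of $R$.

If $R>K_0\sqrt r+n^{0.8}$, then both $\ell\log n$ and the exponent in (17) are $o(A(R))$. Lemma 2(a) gives $\mathcal P_{i,B}(R)\le e^{-(1-o(1))A(R)}$, while $A(C_0\sqrt r)\le A(R)/\sqrt2$. Comparison with (15) yields
$$p(|B|)\,\mathcal P_{i,B}(R)\le e^{-A(R)/4}\,\mathcal P(r)\le e^{-n^{0.4}}\mathcal P(r).$$

If $R<-n^{0.8}$, the right side of (17) is $n^{O(1)}$, and Lemma 2(c) gives $\mathcal P_{i,B}(R)\le e^{-n^{0.6}/C}$. This is negligible compared with the factor $e^{-O(\sqrt n\log n)}$ that multiplies $p(D_*)$ in (15).

The coefficients $\binom{n-1}{|B|}^{-1}$ sum to at most $n^2$, so both ranges contribute $o(\mathcal P(r))$. The remaining pairs are exactly those in (8), since by (3) every pair in (8) has $|B|$ in the window. Each has $R=O(n)$, so part (b) applies to it. This proves the formula and the bound on $k_{(3)}$. ∎

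### 3.5 Saturated hubs: part (d)

Put $\omega=\sqrt{\zeta-j}$. Since $\zeta<\zeta_{\max}$, we have $\omega<\min(1,c/2-j)$ in the limit. The quantity $\rho(H)$ is the probability that the links meeting the roots are exactly those of $H$. Therefore $P(S)=\sum_H\rho(H)\mathcal P_H(R_H)$, summed over all $H$.

Start from the $H$ that contains every possible link. If necessary, delete links between root 1 and non-roots until $R_H\ge0$. Each deletion raises $R_H$ by about $N$, so $o(N)$ deletions suffice. Then $R_H=(\omega^2+o(1))N^2/2$ and $\log\rho(H)\sim-jN\log N$. By (14) and (15),
$$P(S)\ge e^{-(j+\omega+o(1))N\log N}.$$
Lemma 2(d) now shows that whp the degrees above $N/\log N$ sum to at most $(j+\omega+o(1))N$.

Along any sequence of such graphs, subsequential limits $\xi_l$ of $k_{(l)}/N$ satisfy
$$0\le\xi_l\le1,\qquad\sum_l\xi_l\le j+\omega,\qquad\sum_l\xi_l^2=j+\omega^2.$$
The last identity uses dominated convergence and $k_{(l)}\le2L/l$. The sequence $(\xi_l^2)$ is majorised by $(1,\dots,1,\omega^2,0,\dots)$, with $j$ ones. Strict concavity of the square root forces the two sequences to coincide. So whp $j$ degrees are $(1-o(1))N$.

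For small $\delta$, no graph in the ensemble has $j+1$ degrees of at least $(1-\delta)N$. Hence
$$P(S)\sim\binom Nj\sum_H\rho(H)\,\mathcal P_H(R_H),$$
summed over $H$ with root degrees at least $(1-\delta)N$. For these $H$ we have $2R_H/N^2\le\omega^2+2j\delta+o(1)$. For small $\delta$, this keeps $R_H$ below the upper limit in part (c).

It remains to discard the terms with $R_H<-N^{0.8}$. Such a term vanishes unless $R_H\ge-\mu_H\ge-CN$. Deleting $O(1)$ links at root 1 then produces $H'$ with $0\le R_{H'}\le2N$ and $\rho(H')\ge\rho(H)$. Each $H'$ arises from at most $N^{O(1)}$ graphs $H$. By Lemma 2(c) and (14),
$$\mathcal P_H(R_H)\le e^{-N^{0.6}/C},\qquad \mathcal P_{H'}(R_{H'})\ge e^{-O(\sqrt N\log N)}.$$
These terms are therefore negligible. Parts (b) and (c), applied to the other terms, complete the proof. ∎

### 3.6 Test near $X=0$

For $X=O(\sqrt N)$, Theorem 1 is a local central limit theorem with variance $Nc^2/2$. The constants $v$ and $\kappa$ can be checked separately. Without marks, $T$ counts the pairs of balls that share a box. It is a sum of $\binom M2$ pairwise independent indicators of mean $1/n$, so its variance is asymptotic to $n\lambda^2/2$. Single pairs and triples of balls give a third cumulant asymptotic to $n(\lambda^2/2+\lambda^3)$. Both values agree with Section 2.3.

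For $X<0$, the tilted degree law behind $b$ is proportional to $e^{\alpha k+\beta k^2}/k!$ with $\beta=t/2$. This is the liquid-phase law of [4].

## 4. The condensation transitions

For the original model, $v=c^2/2$ and $\ell=(\frac23c^2N\log N)^{1/3}$. For $X>0$ we define
$$D_0=\sqrt{2X}+c+\tfrac12 .$$
By (4), this is the real hub degree that would leave a bounded remainder.

### 4.1 Birth of the first hub

**Theorem 2.** *Let $X\le KN$ and $X/\ell^2\to x\in(-\infty,\infty]$.*

- *If $x<3/4$, whp there is no hub, and $P(S)\sim g(X)$.*
- *If $3/4<x<\infty$, whp there is exactly one hub, of degree $(y(x)+o(1))\ell$.*
- *If $x=\infty$, whp there is exactly one hub, of degree $(1+o(1))\sqrt{2X}$.*

*The same statements hold for marked graphs, with $r$ in place of $X$.*

This is the content of Lemma 1 and Steps 2–6 of Section 3.3. Since $y(3/4+)=1$, the hub is born with degree $\ell$ and immediately carries two thirds of the excess. The mechanism is the one known for independent variables [14, 15].

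### 4.2 Extensive excess

**Theorem 3.** *Let $X=\Delta N$, with $\Delta$ in a compact subset of $(0,\infty)$. Put*
$$\tau^2=\frac{c^2}{4\Delta},\qquad\Lambda=\log\frac{D_0}c,\qquad D_1=D_0-\tau^2\Lambda,\qquad\Theta=\sum_{d\in\mathbb Z}e^{-(d-D_1)^2/(2\tau^2)}.$$
*Then*
$$P(S)\sim\frac{\sqrt N}{c\sqrt\pi}\;\frac{c^{D_0}}{\Gamma(D_0+1)}\;\exp\Big(\frac{\tau^2\Lambda^2}2-c-\frac{(c+2)\Delta}c\Big)\;\Theta .\tag{18}$$
*The law of the hub degree is within total variation distance $o(1)$ of the discrete Gaussian law $\Theta^{-1}e^{-(d-D_1)^2/(2\tau^2)}$.*

*Proof.* Write $d=D_0-z$ in (7). Then $X-Y_i(d)=z\sqrt{2X}-z^2/2+O(1)$, so the cutoff in $g$ restricts the sum to $|z|=O(N^{0.2})$. In this range, (2) and Stirling's formula give
$$p(d)\sim\frac{c^{D_0}}{\Gamma(D_0+1)}\,e^{-c-(c+2)\Delta/c}\,e^{z\Lambda}.$$
Also,
$$g(X-Y_i(d))=(\pi c^2N)^{-1/2}\exp\Big[-\frac{z^2}{2\tau^2}+O\Big(\frac{1+|z|^3}{\sqrt N}\Big)\Big].$$
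The error in the exponent is $o(1+z^2)$, so terms with $|z|>\log^2N$ are negligible. For the other terms the error is $o(1)$. Completing the square gives (18). By Step 6, the terms with a given $d$ are asymptotic to the probability that the hub has degree $d$, which gives the limit law. ∎

The constrained partition function of [4], with link probability $c/N$, is asymptotic to $(2\pi L)^{-1/2}P(S)$. With $D=\sqrt{2X}$, equation (18) gives
$$\log P(S)=-D\log D+(1+\log c)D+\frac{c^2}{32\Delta}\log^2N+O(\log N).$$
The first term is the prediction of [4].

The hub falls short of $\sqrt{2X}$ by about $c^2\log N/(8\Delta)$, and fluctuates by only $O(1)$. A displacement of the condensate was also found for independent variables in [5]. The factor $\Theta$ is periodic in $D_1$ and reflects the integrality of the degree.

### 4.3 The second hub

**Theorem 4.** *Let $N\le X\le(1-\varepsilon)\min(N,L)^2/2$. Suppose that $D_0/\ell^2\to w\in[0,\infty]$ and $\{D_0\}\to\theta$.*

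*(a) If $w<3/2$, whp there is exactly one hub. This corresponds to $X$ below $\frac98\ell^4$.*

*(b) Let $3/2\le w<\infty$. If*
$$\theta w>\tfrac34\qquad\text{and}\qquad J(\theta w)<2(1-\theta)^2w^2,\tag{19}$$
*then whp there are exactly two hubs, of degrees $\lfloor D_0\rfloor$ and $(y(\theta w)+o(1))\ell$. If either inequality is strictly reversed, whp there is exactly one hub. For every $w>3/2$, condition (19) holds for $\theta$ near $1/2$.*

*(c) If $w=\infty$ and $0\le\theta<1$, then*
$$\log P(S)=\log p(\lfloor D_0\rfloor)-\big(\sqrt\theta+o(1)\big)\sqrt{D_0/2}\,\log D_0 .\tag{20}$$
*If also $\theta>0$, whp there are exactly two hubs, of degrees $\lfloor D_0\rfloor$ and $(1+o(1))\sqrt{2\theta D_0}$.*

*Proof.* Consider the terms of (16) that survive in (8). They have $|D-D_0|=O(N^{0.3})$. By (4) and (1),
$$R_D=(1+o(1))(D_0-D)D_0+O(1),\qquad p(D)=p(\lfloor D_0\rfloor)\,e^{o(\ell\log N)}.$$
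On the scale $\ell\log N$, the terms therefore differ only through $\mathcal P_D(R_D)$.

Let $w<\infty$. Then $D=o(N)$, so the remaining marked graph has asymptotically the same $\ell$. By (13) and Lemma 2(c), the dominant terms minimise $J(R_D/\ell^2)$ in the limit. If $w=0$, they have $R_D=o(\ell^2)$, and Theorem 2 excludes a second hub.

If $w>0$, monotonicity of $J$ leaves two candidates:

- $D=\lfloor D_0\rfloor$, with cost $J(\theta w)$. By Theorem 2, it has a second hub if $\theta w>3/4$, and none if $\theta w<3/4$.
- $D=\lfloor D_0\rfloor+1$, with cost $2(1-\theta)^2w^2$. Its remainder is at most $O(1)$, so it has no second hub.

This gives the criterion (19). If $w<3/2$ and $\theta w\ge3/4$, then $(1-\theta)w<3/4$. The second cost is then below $9/8=J(3/4)\le J(\theta w)$, which proves (a). If $w>3/2$, then $J(w/2)<2(w/2)^2$, so (19) holds near $\theta=1/2$.

Now let $w=\infty$, so that $\ell\log N\ll A(D_0)\ll D_0^2/N$. By (13) and (14), the term $D=\lfloor D_0\rfloor$ has cost $(\sqrt\theta+o(1))A(D_0)$. By Lemma 2(a), smaller $D$ cost at least $(\sqrt{1+\theta}-o(1))A(D_0)$. By Lemma 2(c), larger $D$ have a cost of order at least $D_0^2/N$. This proves (20), and Theorem 2 gives the size of the second hub. ∎

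The value of $\{D_0\}$ runs through $[0,1)$ each time $S$ increases by about $\sqrt{2X}$. So for $X\gg\ell^4$, equation (20) describes a sawtooth. In every period, $P(S)$ falls by a factor whose logarithm is of order $X^{1/4}\log N$, and then recovers up to a power of $N$. The second hub has degree of order $X^{1/4}$, which reaches $\sqrt N$ when $X$ is of order $N^2$.

### 4.4 Softening the star constraint

Among the remedies proposed in [4] are a soft star constraint and a rescaled multiplier. With uniform reference weights, neither produces an extensive excess.

**Corollary.** *Fix $L$, and weight each graph by $e^{\beta S}$, for any real sequence $\beta=\beta_N$. For fixed $0<\varepsilon<K$, the probability that $\varepsilon N\le X\le KN$ tends to zero.*

*Proof.* If $\beta\le N^{-1/2}$, compare with the value of $S$ for which $X\in[0,1)$, where $P(S)\asymp N^{-1/2}$. The weight gains at most a factor $e^{K\sqrt N}$, whereas (13) costs a factor $e^{-\sqrt N\log N/C}$.

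If $\beta>N^{-1/2}$, compare with a value for which $X\sim N^{3/2}$. Its weight is larger by a factor of at least $e^{N/2}$, and by (15) its probability is at least $e^{-O(N^{3/4}\log N)}$. ∎

The corollary does not address changes to the single-vertex degree weights, which [4] also suggests.

## 5. Conclusion

We have obtained the partition function of the constrained sparse two-star model, with relative error tending to zero, from the liquid phase to the regime of saturated hubs. The single condensate predicted in [4] is present from $X=\frac34\ell^2$ up to $X=\frac98\ell^4$. Beyond that point the number of hubs depends on the fractional part of $\sqrt{2X}+c+\frac12$.

The analysis assumes bounded mean degree and excludes the two ends of the feasible range. In the saturated regime, (9) is an explicit finite sum and not a closed form, and we have not determined when the last of the $\lfloor\zeta\rfloor+2$ possible hubs is present.

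## Appendix A. The bulk: proof of Lemma 1

We use truncation and exponential tilting, as in [14]. Let $P_0$ make the $k_i$ independent Poisson variables of mean $\lambda$. Then $Q$ is $P_0$ conditioned on $\sum_i k_i=M$, an event of probability asymptotic to $(2\pi\lambda n)^{-1/2}$.

**The tilted measure.** Define $\psi_h$ like $\psi$, with the expectation restricted to $k\le h$. Take $u$ bounded and $-C\le t\le(\log h)/h$. For part (b), take $h=\infty$ and $t\le0$. Since $tk\le\log k$ for $3\le k\le h$,
$$P_0(k)\,e^{tY_i(k)+u(k-\lambda)}\le C^{k+1}k^{-k/2}\qquad(1\le k\le h).\tag{21}$$
So the derivatives of $\psi_h$ of each fixed order are uniformly bounded. At the origin they differ from those of $\psi$ by $o(n^{-10})$.

Under the normalised tilted law, each of $k=0,1,2$ has probability bounded away from zero. The corresponding values of the vector $\big(\binom k2+a_ik,\,k\big)$ have consecutive differences $(a_i,1)$ and $(a_i+1,1)$, which generate $\mathbb Z^2$. Its characteristic function therefore has modulus at most $e^{-|\xi|^2/C}$ for $\xi\in[-\pi,\pi]^2$. For the same reason, $\psi_h''$ is uniformly positive definite.

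**The saddle point.** Let $u(t)$ solve $\partial_u\psi_h=0$, and put $\chi(t)=\psi_h(t,u(t))$. Then $\chi''=\det\psi_h''/\partial_u^2\psi_h>0$. The moments in Section 2.3 give $u(t)=O(t^2)$ and
$$\chi(t)=\tfrac12vt^2+\tfrac16\kappa t^3+O(t^4),\tag{22}$$
up to errors $o(n^{-10})$. The corresponding expansion holds for $\chi'$.

In case (a), $\chi'((\log h)/h)=(v+o(1))(\log h)/h>r/n$. So $\chi'(t)=r/n$ has a solution in the allowed range, with $t=O(n^{-0.3})$. In case (b) with $r=o(n)$, (22) gives a solution with $t\le0$ and $t\to0$.

In the remaining case the marks vanish, and the tilted weights satisfy $w_{k+1}w_{k-1}/w_k^2\le e^t$. As $t\to-\infty$, the law with mean $\lambda$ therefore concentrates on two consecutive integers, with convergence of moments. Thus $\lambda^2/2+\chi'(t)\to s_{\min}$, and a bounded solution exists.

**The local estimate.** Under the tilted product law $P_t$, the vector $(T,\sum_i k_i)$ has mean $(\mu+r,M)$. Its covariance matrix has determinant $n^2\det\psi_h''$, because passing from $\binom k2+a_ik$ to $Y_i$ is the same shear for every $i$, up to translation. Fourier inversion, using the bound on the characteristic function and the bounded third moments, gives
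$$P_t\Big(T=\mu+r,\ \sum_i k_i=M\Big)\sim\frac1{2\pi n\sqrt{\det\psi_h''}}.\tag{23}$$
Undoing the tilt and dividing by $P_0(\sum_i k_i=M)$ yields
$$Q(r;k_{(1)}\le h)\sim\Big(\frac\lambda{2\pi n\det\psi_h''}\Big)^{1/2}e^{n\chi(t)-tr}.$$
This is (b). In case (a), $\det\psi_h''\sim v\lambda$, and (22) gives
$$n\chi(t)-tr=-\frac{r^2}{2vn}+\frac{\kappa r^3}{6v^3n^2}+O(r^4/n^3)+o(1).$$
Since $r^4/n^3=O(n^{-0.2})$, this proves (a).

**The conditional statements.** The conditional law under $Q$ is $P_t$ conditioned on the event in (23), which has probability of order $1/n$. By (21), $P_t(k_{(1)}>\delta\log n)=o(1/n)$ for every fixed $\delta>0$. By a fourth-moment bound, $\sum_i k_i(k_i-1)$ deviates from its mean by more than $n^{0.9}$ with probability $O(n^{-1.6})$. If $r=o(n)$, that mean is $(\lambda^2+o(1))n$. Both statements follow. ∎

## Appendix B. The tails: proof of Lemma 2

It suffices to work under $P_0$ with $T-\mu$ replaced by $\sum_i Y_i(k_i)$, since conditioning costs a factor $O(\sqrt n)$. We separate small and large degrees, as is done in [10].

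Put $A=A(r)$, $\gamma=r^2/(2vnA)$ and $h=\sqrt r/\log n$. Along the subsequence, $\gamma$ tends to $\gamma_0=\sqrt2\,x^{3/2}\in(0,\infty]$.

**Large boxes.** Fix the list of boxes holding more than $h$ balls, and their contents $d_1\ge d_2\ge\dots$. Put
$$z_l=\frac{d_l^2}{2r},\qquad Z=\sum_lz_l,\qquad U=\sum_l\sqrt{z_l},$$
all equal to zero for the empty list. For $d>h$ we have $P_0(k=d)\le e^{-d}(e^2\lambda/h)^d$, and $\log h\sim\frac12\log r$. So the listed contents have probability at most
$$e^{-\sum_l d_l}\,e^{-(1-o(1))AU}.\tag{24}$$
The factors $e^{-\sum_l d_l}$ sum over all lists to $(1+O(e^{-h}))^n=1+o(1)$.

**Small boxes.** The large boxes contribute $(1+o(1))Zr$ to $\sum_i Y_i$. If $Z<1$, the others must contribute at least $(1-Z-o(1))r$.

Fix a finite $\gamma'\le\gamma_0$, and take $t=2\gamma'(1-Z)A/r$. Then $th=O(1)$, so (21) applies. Since $\mathbb E_0[Y_i;k\le h]\le0$, Taylor's formula gives
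$$\mathbb E_0\big[e^{tY_i};k\le h\big]\le1+\tfrac12t^2\,\mathbb E_0Y_i^2+O(t^3).$$
By Markov's inequality, the small boxes supply the required amount with probability at most
$$\exp\Big[-tr(1-Z-o(1))+(1+o(1))\frac{nvt^2}2\Big]\le e^{-A[\gamma'(1-Z)^2-o(1)]}.\tag{25}$$

**Optimisation.** We have $U^2\ge Z+2(Z-z_1)$. By (24) and (25), a list has cost, in units of $A$, at least
$$(1-o(1))\sqrt{Z+2(Z-z_1)}+\gamma'(1-Z)_+^2-o(1).\tag{26}$$

For finite $x$, take $\gamma'=\gamma_0$. Apart from the $o(1)$ terms, (26) is continuous and grows without bound with $Z$. Its minimisers have $Z=z_1$. The substitution $Z=y^2/(2x)$ shows that its minimum is the limit of $I(r)/A$, attained exactly at the optimal sizes. This proves (a). Either extra condition in (b) keeps $(Z,z_1)$ a fixed distance away from the minimisers, which proves (b).

For $x=\infty$, let $\gamma'$ be large. The minimum of (26) then approaches $1$. Outside any fixed neighbourhood of $(Z,z_1)=(1,1)$, it exceeds $1$ by a fixed amount once $\gamma'$ is large enough. This proves (a) and (b) in this case.

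**Parts (c) and (d).** The $Y_i$ are centred, bounded below and of bounded variance. Applying $e^{-u}\le1-u+u^2/2$ for $u\ge0$ to $t(Y_i+C)$ gives $\mathbb E_0e^{-tY_i}\le e^{Ct^2}$ for all $t\ge0$. Markov's inequality gives (c).

For (d), repeat the bound on large boxes with $h=n/\log n$. A list then has probability at most $e^{-\sum_l d_l}\,e^{-(1-o(1))\log n\sum_l d_l}$. Summing over the lists with $\sum_l d_l\ge wn$ gives the claim. ∎
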